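\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\lu}{\langle u\rangle}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact total variation asymptotics for discretized L\'evy driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent\textbf{Abstract.} We compare a stochastic differential equation driven by a locally $\alpha$-stable process, sampled at times $i/n$, with its Euler scheme and with a scheme that integrates the drift exactly. We find the rate and the limiting constant of the total variation distance between the sampled paths. The scale coefficient may be non constant and the jumps may be unbounded. For the Euler scheme, $\alpha=2/3$ is a true threshold: the distance has an explicit limit at this value, and below it the two laws are in general asymptotically singular. The proofs rest on a first order expansion in $L^1$ of the transition law.

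\noindent\textbf{MSC 2020.} 60H10, 60G51, 60H35, 60B10.

\noindent\textbf{Key words}: total variation, Hellinger distance, stable process, Euler scheme, Fokker--Planck equation.
\end{quote}

\section{Introduction}

Let $L$ be a symmetric pure jump L\'evy process, locally stable of index $\alpha\in(0,2)$, and let $X$ solve
\begin{equation}\label{E:SDE}
X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t a(X_{s-})\,dL_s,\qquad t\in[0,1].
\end{equation}
The weak error of the Euler scheme at a fixed time is studied by Protter and Talay \cite{PT} and, for densities, by Konakov and Menozzi \cite{KoMe}. The law of the pathwise error is studied by Jacod \cite{J}. High-frequency statistics calls for a comparison of the joint laws of all the observations, and this is our subject.

Put $h=1/n$, $t_i=ih$, and let $\xi_t(x)$ be the flow of the equation $\dot\xi=b(\xi)$. We consider two schemes started at $x_0$:
\begin{align*}
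\overline X_{t_i}&=\xi_h(\overline X_{t_{i-1}})+a(\overline X_{t_{i-1}})(L_{t_i}-L_{t_{i-1}}),\\
\tilde X_{t_i}&=\tilde X_{t_{i-1}}+h\,b(\tilde X_{t_{i-1}})+a(\tilde X_{t_{i-1}})(L_{t_i}-L_{t_{i-1}}).
\end{align*}
With $\widehat X$ standing for either of them, we set
$$
D_n=d_{TV}\big((X_{t_i})_{0\le i\le n},(\widehat X_{t_i})_{0\le i\le n}\big).
$$

To our knowledge, the best bounds on $D_n$ are those of Cl\'ement \cite{C}, which build on Cl\'ement and Gloter \cite{CG}. For non constant $a$, they require the jumps of $L$ to be bounded by $1/(2\|a'\|_\infty)$, which excludes stable and tempered stable noise. For $\overline X$ they are of order $n^{1/2-1/\alpha}$ if $\alpha>1$ and $n^{-1/2+\varepsilon}$ if $\alpha\le1$. The Euler scheme obeys the same bounds if $\alpha\ge1$, and the bound $n^{1/\alpha-3/2}$ if $2/3<\alpha<1$. For constant $a$, unbounded jumps are allowed, in general with a loss in the rate. The lower bounds of \cite{C} concern one time step of two particular equations.

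We remove the restriction on the jumps and the loss $n^\varepsilon$, and we replace the upper bounds by an asymptotic equivalent:
\begin{equation}\label{E:main}
\frac{D_n}{r_n}\longrightarrow\frac1{\sqrt{2\pi}}\;\E\Big(\int_0^1I(X_s)\,ds\Big)^{1/2}.
\end{equation}
The rate $r_n$ and the function $I$ are given in Table \ref{Tab}. The result covers every $\alpha\in(0,2)$ for $\overline X$ and every $\alpha>2/3$ for $\tilde X$. If $\alpha>1$, it holds under either set of assumptions on $L$ made in \cite{C}, for any admissible $a$. If $\alpha\le1$, it needs a first moment condition on the coefficients along the path and a mild regularity of the large jumps. Both hold, for instance, for bounded coefficients and stable noise, and we show by examples that neither can be dropped. We also treat the Euler scheme for $\alpha\le2/3$, where no result was available.

The method of \cite{C} bounds a one step Hellinger distance by Malliavin calculus. We proceed differently. We construct an explicit approximate solution of the Fokker--Planck equation, and obtain an expansion of the transition law with a bounded score and a remainder that is small in $L^1$. The scores add up to a martingale of size $r_n$, and the remainders add up to $o(r_n)$.

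Some of the ingredients have precedents. Kulik \cite{K} approximates the transition density in $L^1$ by a stable law whose parameters are averaged along the flow of the drift. Such an average appears in our correction term. For diffusion limits, the use of small time expansions to compare joint laws goes back to Konakov and Mammen \cite{KoMa} and Konakov, Mammen and Woerner \cite{KMW}.

Section \ref{S:Not} contains the assumptions and a comparison inequality for Markov chains. The one step expansion is stated in Section \ref{S:Loc}. The main theorems and the examples are in Section \ref{S:TV}. Section \ref{S:Proof} proves the expansion.

\section{Preliminary results and notation}\label{S:Not}

We write $\|\cdot\|$ for the total variation norm of a signed measure and for the $L^1$ norm of a function. Thus $d_{TV}(P,Q)=\frac12\|P-Q\|$. The Hellinger distance, defined by $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, satisfies $d_{TV}\le H$ and $H^2\le\|P-Q\|$.

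The following assumptions are in force throughout, for some $\gamma\in(0,1]$.

\medskip
\noindent\textbf{H}: $a$ and $b$ are $\mathcal C^2$ with bounded first and second derivatives, and $a\ge\underline a>0$.

\medskip
\noindent\textbf{A}$(\gamma)$: $L$ has triplet $(0,0,F)$ with $F(dz)=f(z)dz$ and $f(z)=g(z)|z|^{-1-\alpha}$. The function $g$ is even, non negative, Lipschitz on some interval $[-\eta,\eta]$, and $g(0)=c_0>0$. Moreover
\begin{equation}\label{E:mod}
\int_{|z|\ge\eta/2}\Big(f(z)-\inf_{|y-z|\le\lambda|z|}f(y)\Big)dz\le C\lambda^\gamma,\qquad 0<\lambda\le\tfrac12 .
\end{equation}

The left side of \eqref{E:mod} is a multiplicative version of the averaged modulus of smoothness of \cite{SP}. It is easy to bound.

\begin{lem}\label{L:gamma}
(i) If $f$ has locally bounded variation and $\int_{|z|\ge\eta/4}|z|\,|df|(z)<\infty$, then \eqref{E:mod} holds with $\gamma=1$.

(ii) If $g$ is bounded and Lipschitz on $\R$, then \eqref{E:mod} holds with $\gamma=1$ if $\alpha>1$, with any $\gamma<1$ if $\alpha=1$, and with $\gamma=\alpha$ if $\alpha<1$.
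\end{lem}

\begin{proof}
(i) The integrand is at most the variation of $f$ on $[z-\lambda|z|,z+\lambda|z|]$. The points $z$ for which this interval contains a given $y$ form a set of length at most $C\lambda|y|$. (ii) The integrand is at most $C|z|^{-1-\alpha}(1\wedge\lambda|z|)$.
\end{proof}

Case (i) contains the stable, tempered stable and sharply truncated stable processes. It also contains assumption A1 of \cite{C}, and assumption A0 of \cite{C} when $\int|z|g(z)dz<\infty$. Case (ii) contains both A0 and A1.

\medskip
\noindent\emph{Scales.} Put $\iota=0$ for the scheme $\overline X$ and $\iota=1$ for $\tilde X$. For $0<t\le1$ let
$$
\epsilon_t=t^{1/\alpha},\quad \delta_t=t\vee\epsilon_t,\quad
\varsigma_t=\begin{cases}t&\text{if $a$ is constant,}\\ \delta_t&\text{otherwise,}\end{cases}\quad
\ell_t=\begin{cases}\log(e/t)&\text{if }\alpha=1,\\1&\text{otherwise.}\end{cases}
$$
The one step rate and the pathwise rate are
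$$
s_n=\max(\varsigma_h,\ \iota h^2/\epsilon_h),\qquad r_n=\sqrt n\,s_n .
$$
Note that $s_n\ge h$, that $\delta_h\le\sqrt h\le r_n$, and that $\sqrt n\,\delta_h\ell_h^2\to0$.

The growth of the coefficients is measured by $w(x)=1+a(x)+|b(x)|$, except that we take $w\equiv1$ when $a$ is constant and $\widehat X=\overline X$. We set $W=\sup_{t\le1}w(X_t)$. Unless otherwise indicated, constants $C$ depend only on $F$, on $\gamma$ and on the bounds in \textbf{H} (and on the value of $a$ if it is constant).

\medskip
\noindent\emph{Scores.} Let $\varphi_t$ be the density at time $t$ of the stable process with L\'evy density $c_0|z|^{-1-\alpha}$, and $\varphi=\varphi_1$. Define
$$
\psi_0=-\varphi'/\varphi,\qquad \psi_1(y)=y\psi_0(y)-1,\qquad \psi_2(y)=y(\psi_1(y)-\alpha).
$$
The function $\varphi$ is smooth and positive. At infinity it has an asymptotic expansion in the powers $|y|^{-1-k\alpha}$, $k\ge1$, with first coefficient $c_0$, which may be differentiated term by term (see \cite[Sections 2.4--2.5]{Z}). Hence $\varphi\asymp(1+|y|)^{-1-\alpha}$ and, for every fixed $j\ge0$,
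\begin{equation}\label{E:stable}
|\varphi^{(j)}|\le C(1+|y|)^{-j}\varphi,\qquad
\big|((\psi_1-\alpha)\varphi)^{(j)}\big|\le C(1+|y|)^{-1-2\alpha-j}.
\end{equation}
So $\psi_0$ and $\psi_1$ are bounded, and $\psi_2$ is bounded if $\alpha\ge1$. Put $J_k=\int\psi_k^2\varphi>0$ and
\begin{equation}\label{E:Sigma}
\Sigma(x,y)=\lim_{n\to\infty}\frac1{2s_n}\Big[\iota\,\frac{h^2}{\epsilon_h}\,\frac{bb'}a(x)\,\psi_0(y)+h\,\frac{(ab)'}a(x)\,\psi_1(y)+\epsilon_h\,a'(x)\,\psi_2(y)\Big].
\end{equation}
Finally let
$$
I(x)=\int\Sigma(x,y)^2\varphi(y)\,dy,\qquad V=\int_0^1I(X_s)\,ds .
$$
The values of $I$ are listed in Table \ref{Tab}. For $\alpha=1$ we used that $\varphi$ is the Cauchy density of scale $\pi c_0$, for which $\psi_2=-(\pi c_0)^2\psi_0$, $J_0=\frac12(\pi c_0)^{-2}$ and $J_1=\frac12$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
case & $r_n$ & $I$\\ \hline
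$\alpha>1$, $a$ non constant & $n^{1/2-1/\alpha}$ & $\frac14J_2\,(a')^2$\\
$\alpha>1$, $a$ constant & $n^{-1/2}$ & $\frac14J_1\,(b')^2$\\
$\alpha=1$ & $n^{-1/2}$ & $\frac18\big(\frac{(ab)'}a\big)^2+\frac18\big(\iota\frac{bb'}{\pi c_0a}-\pi c_0a'\big)^2$\\
$\alpha<1$, scheme $\overline X$ & $n^{-1/2}$ & $\frac14J_1\big(\frac{(ab)'}a\big)^2$\\
$\alpha<1$, scheme $\tilde X$ & $n^{1/\alpha-3/2}$ & $\frac14J_0\big(\frac{bb'}a\big)^2$
\end{tabular}
\caption{Rates and constants. The first three lines apply to both schemes.}\label{Tab}
\end{table}

We pass from one step to the whole path by the following form of the classical likelihood ratio argument. Let $P,Q$ be Markov kernels on $\R$, and $P^n,Q^n$ the laws of the corresponding chains $(x_i)_{0\le i\le n}$ started at $x_0$. Let $\zeta$ be measurable, with $|\zeta|\le\frac12$ and $\int\zeta(x,y)P(x,dy)=0$. Set
$$
e(x)=\|Q(x,\cdot)-(1+\zeta(x,\cdot))P(x,\cdot)\|,\qquad Z_i=\prod_{j=1}^i\big(1+\zeta(x_{j-1},x_j)\big).
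$$

\begin{prop}\label{P:chain}
Let $T\le n$ be a stopping time and $\mathcal E=\E\sum_{i<T}Z_ie(x_i)$, expectations being taken under $P^n$. Then
$$
-\mathcal E\le d_{TV}(P^n,Q^n)-\tfrac12\E|Z_T-1|\le\mathcal E+P^n(T<n).
$$
\end{prop}

\begin{proof}
Let $\mathbb Q_k$ be the law of the path that uses the kernel $(1+\zeta)P$ for its first $k\wedge T$ steps and $Q$ afterwards. Then $\mathbb Q_0=Q^n$ and $\|\mathbb Q_{k+1}-\mathbb Q_k\|\le\E[Z_ke(x_k)1_{k<T}]$. On the $\sigma$-field $\mathcal G_T$ of the stopped path, $\mathbb Q_n=Z_TP^n$. So the distance $d_T$ between the restrictions of $P^n$ and $Q^n$ to $\mathcal G_T$ differs from $\frac12\E|Z_T-1|$ by at most $\mathcal E$.

Clearly $d_T\le d_{TV}(P^n,Q^n)$. Conversely, for any event $A$ we have $A\cap\{T=n\}\in\mathcal G_T$, so that $P^n(A)-Q^n(A)\le d_T+P^n(T<n)$.
\end{proof}

\section{Local expansion and Hellinger distance}\label{S:Loc}

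Let $P_h(x,\cdot)$ and $Q_h(x,\cdot)$ be the laws of $X_h$ and $\widehat X_h$ started at $x$. In this section we assume $\alpha>1/2$ when $\widehat X=\tilde X$, so that $s_n\to0$.

\begin{thm}\label{T:loc}
There are $c_1>0$ and measurable functions $\zeta_n(x,y)$ with the following properties.

(i) For all $x$, $\int\zeta_n(x,y)P_h(x,dy)=0$ and $|\zeta_n(x,\cdot)|\le\frac12\wedge Cs_nw(x)$.

(ii) If $s_nw(x)\le c_1$, then $\|Q_h(x,\cdot)-(1+\zeta_n(x,\cdot))P_h(x,\cdot)\|\le Ce_n(x)$, where
$$
e_n=s_n\delta_h\ell_h^2\,w+s_nh\,w^2+h(\delta_hw)^\gamma .
$$

(iii) For $p=1,2$, locally uniformly in $x$,
$$
s_n^{-p}\int|\zeta_n(x,y)|^pP_h(x,dy)\longrightarrow\int|\Sigma(x,y)|^p\varphi(y)\,dy .
$$
\end{thm}

The proof is given in Section \ref{S:Proof}. A first consequence is a Hellinger bound.

\begin{cor}\label{C:Hell}
If $\gamma=1$ and $a$ is non constant, then $H^2(P_h(x,\cdot),Q_h(x,\cdot))\le Cw(x)^2s_n^2\ell_h^2$.
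\end{cor}

\begin{proof}
The bound is trivial if $s_nw(x)>c_1$. Otherwise the triangle inequality, through the measure $(1+\zeta_n)P_h$, gives $H^2\le2\int\zeta_n^2\,dP_h+Ce_n$. It remains to use $h\le\delta_h\le s_n$.
\end{proof}

\begin{rem}
This extends Theorem 3.2 of \cite{C} to unbounded jumps. It removes the factor $n^\varepsilon$ of that theorem for $\alpha<1$, and replaces it by $\log^2n$ for $\alpha=1$. By Proposition \ref{P:locTV} below, the order is exact when $\alpha\ne1$ and $I(x)>0$. We have not removed the logarithm at $\alpha=1$. It does not affect \eqref{E:main}.
\end{rem}

\section{Total variation distance: exact rates and examples}\label{S:TV}

\subsection{Pathwise total variation}

Set $\kappa=(2\pi)^{-1/2}\,\E\sqrt V\in[0,\infty]$. By right continuity of $X$, we have $\kappa>0$ as soon as $I(x_0)>0$.

\begin{thm}\label{T:main}
Assume \textbf{H} and \textbf{A}$(\gamma)$. Let $\widehat X=\overline X$ and $\alpha\in(0,2)$, or $\widehat X=\tilde X$ and $\alpha\in(2/3,2)$.

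(i) For all $n$,
$$
D_n\le C\,\E\Big[1\wedge\big(r_nW+(\delta_hW)^\gamma\big)\Big].
$$
In particular $D_n\to0$.

(ii) If $\delta_h^\gamma=o(r_n)$, which is always true for $\gamma=1$, then $\liminf_nD_n/r_n\ge\kappa$.

(iii) If $\delta_h^\gamma=o(r_n)$ and $\E W<\infty$, then $\kappa<\infty$ and $\lim_nD_n/r_n=\kappa$.
\end{thm}

The next statement specializes the theorem to a class of noises containing those of \cite{C}.

\begin{cor}\label{C:main}
In the setting of Theorem \ref{T:main}, let $g$ be bounded and Lipschitz.

(a) If $\alpha>1$, then $D_n/r_n\to\kappa<\infty$ for both schemes.

(b) Let $\alpha\le1$ and $\E W<\infty$. This holds if $a$ and $b$ are bounded, if $\int_{|z|>1}|z|F(dz)<\infty$, or if $a$ is constant and $\widehat X=\overline X$. Then $D_n/r_n\to\kappa<\infty$ when $\alpha>1/2$. When $\alpha\le1/2$ (so that $\widehat X=\overline X$), we have $D_n=O(n^{-\alpha})$ in general, and $\sqrt n\,D_n\to\kappa$ under the condition of Lemma \ref{L:gamma}(i).

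(c) Let $\alpha\le1$, with no moment condition. Then $D_n=O(r_n^p)$ for every $p<\alpha$. If $\alpha<1$ and $a$ is bounded, then $D_n=O(r_n^\alpha)$.
\end{cor}

\begin{proof}
If $0<p\le1$ and $\int_{|z|>1}|z|^pF(dz)<\infty$, then $\E W^p<\infty$. Indeed, the equation without jumps larger than $1$ has moments of all orders, a jump $z$ multiplies $1+|X|$ by at most $C(1+|z|)$, and the number of large jumps is Poisson. If $a$ is bounded, then $\PP(W>R)=O(R^{-\alpha})$, by Gronwall's lemma, removal of the jumps larger than $R$, and Doob's inequality. Now combine Theorem \ref{T:main} with Lemma \ref{L:gamma}.
\end{proof}

\begin{rem}
The corollary also improves the bounds of \cite{C} for constant $a$. For $\overline X$, the exponent $\frac12\wedge\frac{2\alpha}{\alpha+2}$ becomes $\frac12\wedge\alpha$. In the stable case, the exponent $\frac12\wedge\frac{4\alpha}{\alpha+2}$ becomes $\frac12$. For the Euler scheme, the exponent $\frac12\wedge\frac{3\alpha-2}{\alpha+2}$ becomes $\frac12$ if $\alpha>1$ and $\frac{3\alpha-2}2$ if $\alpha<1$. Section \ref{S:ex} shows that the exponents $\alpha$ and $\frac{3\alpha-2}2$ are optimal.
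\end{rem}

We turn to the remaining range for the Euler scheme. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{T:crit}
Assume \textbf{H} and \textbf{A}$(\gamma)$, and let $\widehat X=\tilde X$.

(i) If $\alpha=2/3$, then $D_n\to\E\big[2\Phi(\sqrt V/2)-1\big]$.

(ii) If $\alpha<2/3$, then $\liminf_nD_n\ge\PP\big(\int_0^1(bb')^2(X_s)\,ds>0\big)$. In particular $D_n\to1$ if $b(x_0)b'(x_0)\ne0$.
\end{thm}

For the proofs, let $(\mathcal F_t)$ be the filtration of $L$ and put
$$
\zeta^i=\zeta_n(X_{t_{i-1}},X_{t_i}),\qquad M_i=\sum_{j\le i}\zeta^j,\qquad Z_i=\prod_{j\le i}(1+\zeta^j).
$$
By the Markov property, $M$ and $Z$ are $(\mathcal F_{t_i})$-martingales.

\begin{lem}\label{L:CLT}
Under the assumptions of Theorem \ref{T:loc}, $r_n^{-2}\sum_{i\le n}(\zeta^i)^2\to V$ in probability. Moreover $M_n/r_n$ converges stably in law to $\sqrt V\mathcal N$, where $\mathcal N$ is standard normal and independent of $L$.
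\end{lem}

\begin{proof}
By localization, it suffices to consider $\chi_i=\chi(X_{t_{i-1}})\zeta^i/r_n$, with $\chi$ continuous and compactly supported. Then $|\chi_i|\le C_\chi n^{-1/2}$. By Theorem \ref{T:loc}(iii),
$$
\sum_{i\le nt}\E[\chi_i^2|\mathcal F_{t_{i-1}}]\to\int_0^t(\chi^2I)(X_s)\,ds\quad\text{a.s.}
$$
The variance of $\sum_i(\chi_i^2-\E[\chi_i^2|\mathcal F_{t_{i-1}}])$ is $O(1/n)$, which gives the first claim.

By \cite[Theorem IX.7.28]{JS}, such an array of martingale differences converges stably to the mixed normal limit provided that
$$
\sum_{i\le nt}\E[\chi_i(Y_{t_i}-Y_{t_{i-1}})|\mathcal F_{t_{i-1}}]\to0
$$
in probability, for every bounded martingale $Y$. If $Y$ has integrable variation, this sum is $O(n^{-1/2})$ in $L^1$. For any square integrable martingale $Y$, its $L^1$ norm is at most $C_\chi(\E Y_1^2)^{1/2}$. Finally, a square integrable $(\mathcal F_t)$-martingale is a constant plus an integral against the compensated jump measure of $L$ \cite[Theorem III.4.34]{JS}. It is therefore an $L^2$ limit of martingales of integrable variation.
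\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume $n^{-1/2}\le c_1$. Let $1\le R\le1/r_n$, and set $W_R=W\wedge R$ and $\Theta=r_n^2\E W_R^2$. Let $T$ be the first $i$ such that $w(X_{t_i})>R$ or $|Z_i-1|>\frac12$, with $T=n$ if there is none.

For $i<T$ we have $s_nw(X_{t_i})\le c_1$ and $Z_i\le\frac32$. Also $\sum_{i\le T}(\zeta^i)^2\le Cr_n^2W_R^2$. Since $Z_i-Z_{i-1}=Z_{i-1}\zeta^i$, Doob's inequality gives $\E\max_{i\le T}(Z_i-1)^2\le C\Theta$. Hence
$$
\PP(T<n,\ W\le R)\le C\Theta .
$$
Next, $Z_T-1-M_T=\sum_{i\le T}(Z_{i-1}-1)\zeta^i$. The inequalities of Davis and Cauchy--Schwarz give
$$
\E|Z_T-1-M_T|\le C\Theta,\qquad \E|M_T|\le Cr_n\E W_R .
$$
We insert these bounds and Theorem \ref{T:loc}(ii) in Proposition \ref{P:chain}. Using $s_n\le r_n^2$, we obtain
\begin{equation}\label{E:key}
-\mathcal E_n\le D_n-\tfrac12\E|M_T|\le\mathcal E_n+\PP(W>R),
\end{equation}
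where
$$
\mathcal E_n=C\big(\Theta+(\sqrt n\,\delta_h\ell_h^2)\,r_n\E W_R+\delta_h^\gamma\,\E W_R^\gamma\big).
$$

(i) Take $R=1/r_n$. Then $\Theta$ and $\PP(W>R)$ are at most $r_n\E W_R=\E[1\wedge r_nW]$. Moreover $\delta_hW_R\le1\wedge\delta_hW$. The bound follows from \eqref{E:key}.

(ii) Keep $R$ fixed. Then $\mathcal E_n=o(r_n)$. By Lemma \ref{L:CLT}, $r_n^{-1}M_T1_{W\le R}$ converges in law to $\sqrt V\mathcal N1_{W\le R}$. Fatou's lemma and \eqref{E:key} give
$$
\liminf_nD_n/r_n\ge\tfrac12\E|\mathcal N|\;\E[\sqrt V1_{W\le R}].
$$
Let $R\to\infty$ and use $\frac12\E|\mathcal N|=(2\pi)^{-1/2}$.

(iii) Since $I\le Cw^2$, we have $\kappa<\infty$. Take $R=1/r_n$. Both $\Theta/r_n$ and $\PP(W>R)/r_n$ are at most $\E[W(1\wedge r_nW)]$, which tends to $0$. So $D_n=\frac12\E|M_T|+o(r_n)$. Also $\PP(T<n)\to0$, so $M_T/r_n\to\sqrt V\mathcal N$ in law.

It remains to check uniform integrability. Split $M_T/r_n$ according to whether $w(X_{t_{i-1}})\le R'$ or not. The first part has second moment at most $CR'^2$. By Davis's inequality, the second part has first absolute moment at most $C\E[W1_{W>R'}]$, which is small for large $R'$.
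\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}]
(i) Here $r_n=1$. Apply Proposition \ref{P:chain} with $T$ the first $i$ such that $w(X_{t_i})>R$, truncated at $n$. Since $\E Z_i=1$, we have $\mathcal E\le Cn\sup_{w\le R}e_n\to0$. Moreover $\frac12\E|Z_T-1|=\E(1-Z_T)_+$, which differs from $\E(1-Z_n)_+$ by at most $\PP(W>R)$. Letting $R\to\infty$, we get $D_n-\E(1-Z_n)_+\to0$.

As $\max_i|\zeta^i|\to0$, Lemma \ref{L:CLT} shows that $\log Z_n\to\sqrt V\mathcal N-V/2$ in law. We conclude with the identity $\E(1-e^{\sqrt v\mathcal N-v/2})_+=2\Phi(\sqrt v/2)-1$.

(ii) Let $K=\{x:|x|\le R,\ |bb'(x)|\ge1/R\}$ and $\vartheta_n=1\wedge(h^2/\epsilon_h)$, so that $\sqrt n\,\vartheta_n\to\infty$. Consider the statistic
$$
\mathcal T_n=\sum_{i=1}^n1_K(x_{i-1})\,\sgn(bb'(x_{i-1}))\,\sgn\big(x_i-x_{i-1}-hb(x_{i-1})\big).
$$
Under the Euler law it is a centered martingale with variance at most $n$, by symmetry of $L$.

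Under the true law, apply Theorem \ref{T:loc} to $\overline X$, and use \eqref{E:pi} below. Uniformly in $x\in K$, the law of $X_h-x-hb(x)$ is within $O(h)$ in total variation of that of $\xi_h(x)-x-hb(x)+a(x)\epsilon_hY$, where $Y$ has density $\varphi$. Moreover $\xi_h(x)-x-hb(x)\sim\frac12h^2bb'(x)$. So for large $n$ the $i$-th term has conditional mean at least $c\,\vartheta_n1_K(X_{t_{i-1}})$, for some $c>0$. Hence
$$
\mathcal T_n\ge c\,\vartheta_n\,\#\{i<n:X_{t_i}\in K\}-O_\PP(\sqrt n).
$$
If $X$ visits the interior of $K$ before time $1$, the cardinality is of order $n$. The event $\{\mathcal T_n>n^{3/4}\vartheta_n^{1/2}\}$ thus shows that $\liminf_nD_n$ is at least the probability of such a visit. Let $R\to\infty$.
\end{proof}

\subsection{Local total variation}

The one step distance also has an exact equivalent, whatever the value of $\gamma$.

\begin{prop}\label{P:locTV}
Under the assumptions of Theorem \ref{T:loc}, locally uniformly in $x$,
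$$
s_n^{-1}d_{TV}(P_h(x,\cdot),Q_h(x,\cdot))\longrightarrow\frac12\int|\Sigma(x,y)|\varphi(y)\,dy .
$$
\end{prop}

\begin{proof}
We have $e_n=o(s_n)$ locally uniformly. Apply Theorem \ref{T:loc}(ii) and (iii) with $p=1$.
\end{proof}

\subsection{Examples}\label{S:ex}

We show that both terms in Theorem \ref{T:main}(i) are attained, and that some regularity of the large jumps is necessary. In all three examples $a=1$ and $b(x)=-x$.

\medskip
\noindent\emph{Oscillating tails.} The function $g(z)=2+\cos z$ satisfies assumption A0 of \cite{C}.

\begin{prop}
For this $g$, for $\alpha<1/2$ and $\widehat X=\overline X$, we have $D_n\asymp n^{-\alpha}$.
\end{prop}

\begin{proof}
The upper bound is Corollary \ref{C:main}(b). The L\'evy exponent of $L$ is
$$
\Psi(\omega)=C_\alpha\big(2|\omega|^\alpha+\tfrac12|\omega+1|^\alpha+\tfrac12|\omega-1|^\alpha-1\big),\qquad C_\alpha>0 .
$$
The characteristic function at $1$ of $\sum_i(x_i-e^{-h}x_{i-1})$ equals $e^{-\Psi(1)}$ under the scheme and $\exp(-n\int_0^h\Psi(e^{-s})ds)$ under the true law. These two numbers differ by at most $2D_n$. Finally,
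$$
n\int_0^h\Psi(e^{-s})\,ds-\Psi(1)\sim\frac{C_\alpha}{2(1+\alpha)}\,n^{-\alpha}.\qedhere
$$
\end{proof}

\noindent\emph{Stable Ornstein--Uhlenbeck process.} Here the moment condition fails for the Euler scheme.

\begin{prop}
For $g=c_0$, $2/3<\alpha<1$ and $\widehat X=\tilde X$, we have $D_n\asymp r_n^\alpha=n^{1-3\alpha/2}$.
\end{prop}

\begin{proof}
The upper bound is Corollary \ref{C:main}(c). Let $j=\lfloor n/2\rfloor$, and let $D'_n(x)$ be the distance between the two chains started at $x$ and run for $n-j$ steps. The triangle inequality gives $D_n\ge\frac12\E D_n'(X_{t_j})$.

Let $x\ge A/r_n$. With probability tending to $1$, uniformly in such $x$, the true chain stays above $x/3$ during these steps. Its residuals are
$$
X_{t_i}-(1-h)X_{t_{i-1}}=(e^{-h}-1+h)X_{t_{i-1}}+\epsilon'Y_i,
$$
where $0<\epsilon'\le\epsilon_h$ and the $Y_i$ are i.i.d.\ with density $\varphi$. On the above event, the $i$-th residual is positive whenever $Y_i>-A/(9\sqrt n)$. Under the Euler law the signs of the residuals are independent fair coins. By the central limit theorem for the number of positive residuals, $D'_n(x)\ge\frac12$ if $A$ is a large constant and $n$ is large. To conclude, $\PP(X_{t_j}\ge A/r_n)\asymp r_n^\alpha$.
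\end{proof}

\noindent\emph{Atoms.} Let $F$ be the sum of $|z|^{-1-\alpha}1_{|z|\le1}dz$ and of unit masses at $\pm2$. This measure is stable near $0$, but it does not satisfy \textbf{A}$(\gamma)$.

\begin{prop}
For this $F$, for $\alpha<1$ and $\widehat X=\overline X$, we have $\liminf_nD_n\ge1-e^{-1}$.
\end{prop}

\begin{proof}
Let $\lambda_n=\sqrt{h\epsilon_h}$, so that $\epsilon_h\ll\lambda_n\ll h$. Consider the event that $|x_i-e^{-h}x_{i-1}-2|\le\lambda_n$ for some $i$. Under the scheme, it occurs with conditional probability tending to $1$ if $L$ has a jump equal to $2$. Such a jump exists with probability $1-e^{-1}$.

Under the true law, with probability tending to $1$, no step contains two jumps $\pm2$, and the steps containing none have residuals smaller than $3/2$. In a step containing one, this jump contributes $\pm2e^{-s}$ with $s$ uniform on $[0,h]$, a variable whose density is at most $C/h$. So the event has probability $o(1)+O(\lambda_n/h)$, which tends to $0$.
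\end{proof}

\section{Proof of the local expansion}\label{S:Proof}

\subsection{Normalization and the correction term}

Fix $x$ with $hw(x)\le c_1$, where $c_1$ is small. Write $w=w(x)$ and $\xi_t=\xi_t(x)$. All times lie in $(0,h]$, and we omit the index $t$ in $\epsilon,\delta,\varsigma,\ell$. A dot denotes $\partial_t$ and a prime denotes the space derivative.

With $X_0=x$, the process $U_t=(X_t-\xi_t)/a(x)$ solves
\begin{equation}\label{E:U}
dU_t=\beta_t(U_t)\,dt+\sigma_t(U_{t-})\,dL_t,\qquad U_0=0,
\end{equation}
where
$$
\beta_t(u)=\frac{b(\xi_t+a(x)u)-b(\xi_t)}{a(x)},\qquad\sigma_t(u)=\frac{a(\xi_t+a(x)u)}{a(x)} .
$$
We have $\beta_t(0)=0$ and $\beta_t'(0)=b'(\xi_t)$. Since $|\xi_t-x|\le Ct|b(x)|$,
\begin{equation}\label{E:coef}
|\beta_t'|+|\sigma_t'|\le C,\quad|\beta_t''|+|\sigma_t''|\le Cw,\quad|\sigma_t(0)-1|+|\sigma_t'(0)-a'(x)|\le Ctw .
\end{equation}

Fix $0<\rho\le1\wedge\frac\eta4$ with $32\rho\|a'\|_\infty\le1$. Let $\chi$ be even and Lipschitz, with $1_{[-\rho/2,\rho/2]}\le\chi\le1_{[-\rho,\rho]}$. Write $L=L^0+L^1$, where $L^0$ and $L^1$ are independent, symmetric, and have L\'evy densities $f_0=\chi f$ and $f_1=f-f_0$. Put $\Lambda=\int f_1<\infty$. Let $p_t$ and $\pi_t$ be the densities of $L^0_t$ and $L_t$. Fix also a smooth function $\theta$ supported in $[-8\rho,8\rho]$, with $|\theta(u)|\le|u|$ and $\theta(u)=u$ for $|u|\le4\rho$.

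Our correction term is
\begin{equation}\label{E:c}
\fc_t=K_t\dot\varphi_t+\frac{\alpha a'(x)}2\,\theta k_t,
\end{equation}
where
$$
k_t=t\dot\varphi_t-\varphi_t,\qquad K_t=\int_0^t\big(\alpha s\,b'(\xi_s)+\sigma_s(0)^\alpha-1\big)ds .
$$
Set $\lu=\epsilon+|u|$. By scaling, $\varphi_t\asymp t\lu^{-1-\alpha}$ and
$$
\alpha t\dot\varphi_t=-(u\varphi_t)'=\psi_1(u/\epsilon)\varphi_t,\qquad \alpha t\dot k_t=-(uk_t)'.
$$
Then \eqref{E:stable} gives
\begin{equation}\label{E:pt}
|\varphi_t^{(j)}|\le C\lu^{-j}\varphi_t,\qquad|k_t^{(j)}|\le Ct\lu^{-\alpha-j}\varphi_t .
\end{equation}
We have $|K_t|\le Ct^2w$, and $t\lu^{1-\alpha}\le C\delta$ on the support of $\theta$. Therefore
\begin{equation}\label{E:cb}
|\fc_t^{(j)}|\le C(\varsigma+tw)\lu^{-j}\varphi_t,\qquad j=0,1,2 .
\end{equation}

The main estimate is the following.

\begin{prop}\label{P:U}
$\|\Law(U_h)-\pi_h-\fc_h\|\le C\big(\varsigma_h\delta_h\ell_h^2\,w+h^2w^2+h(\delta_hw)^\gamma\big)$.
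\end{prop}

To prove it, we may assume that $a$ and $b$ are smooth, with bounded derivatives of every positive order. Indeed, mollification preserves the bounds in \textbf{H}. When it is removed, $U_h$ converges in probability, $\fc_h$ converges in $L^1$, and the norm is lower semicontinuous under weak convergence.

\subsection{Estimates for the noise}

For an even function $\mu$, put
$$
\cK[\mu]G(u)=\frac12\int\big(G(u+z)+G(u-z)-2G(u)\big)\mu(z)\,dz .
$$
The stable generator is $\cS=\cK[c_0|z|^{-1-\alpha}]$. The generator of $L^0$ is $\cS+\cK[\nu]$, where $\nu=f_0-c_0|z|^{-1-\alpha}$. As $\chi g$ is Lipschitz with compact support,
\begin{equation}\label{E:nu}
|\nu|+|(z\nu)'|\le C\overline\nu,\qquad\overline\nu(z)=(1\wedge|z|)\,|z|^{-1-\alpha}.
\end{equation}
Direct integration gives
\begin{equation}\label{E:int}
\int_0^\infty\min(z^2/\epsilon,\,z,\,1)\,z^{-1-\alpha}dz\le C\frac{\delta\ell}t,\qquad\int(1\wedge|u|)\varphi_t(u)\,du\le C\delta\ell .
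\end{equation}
The second difference in $\cK[\mu]G$ has $L^1$ norm at most $C\min(\|G\|,|z|\|G'\|,z^2\|G''\|)$. Hence
\begin{align}
\|\cK[\mu]G\|&\le Ct^{-1}\big(\|G\|+\epsilon^2\|G''\|\big)&&\text{if }|\mu|\le C|z|^{-1-\alpha},\label{E:K1}\\
\|\cK[\mu]G\|&\le Ct^{-1}\delta\ell\big(\|G\|+\|G'\|+\epsilon\|G''\|\big)&&\text{if }|\mu|\le C|z|^{-1-\alpha},\label{E:K2}\\
\|\cK[\mu]G\|&\le Ct^{-1}\delta\ell\big(\|G\|+\epsilon\|G'\|\big)&&\text{if }|\mu|\le C\overline\nu .\label{E:K3}
\end{align}
We work with the norm
$$
N_t(G)=\|G\|+\|\lu G'\|+\epsilon\|\lu G''\| .
$$
By \eqref{E:pt} and \eqref{E:cb}, $N_t(\varphi_t)\le C$ and $N_t(\fc_t)\le C(\varsigma+tw)$.

The order $\delta\ell$ for the total variation distance between a locally stable law and the stable law is known \cite[Proposition 3.1]{BC}. We need it in the stronger norm $N_t$.

\begin{lem}\label{L:d}
The function $\fd_t=p_t-\varphi_t$ satisfies $N_t(\fd_t)\le C\delta\ell$.
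\end{lem}

\begin{proof}
For $r\in[0,1]$, let $p^r$ be the density at time $t$ of the symmetric L\'evy process with L\'evy density $f^r=c_0|z|^{-1-\alpha}+r\nu$. We have $f^r\ge\frac{c_0}2|z|^{-1-\alpha}$ on a fixed interval $|z|\le\rho_0$. After rescaling by $\epsilon$, the law $p^r$ therefore has a fixed convolution factor, with L\'evy density $\frac{c_0}2|z|^{-1-\alpha}1_{|z|\le\rho_0}$. This factor has a Schwartz density. Thus $\|(p^r)^{(j)}\|\le C_j\epsilon^{-j}$ for all $j$.

Let $\Psi_\mu(\omega)=\int(1-\cos\omega z)\mu(z)dz$, so that $\cK[\mu]$ has symbol $-\Psi_\mu$. We have $\omega\Psi_\mu'=-\Psi_{(z\mu)'}$, and the map $G\mapsto(uG)'$ acts on Fourier transforms as $-\omega\partial_\omega$. Differentiating $e^{-t\Psi_{f^r}}$ in $r$ and then in $\omega$, we find
$$
\fd_t=t\int_0^1\cK[\nu]p^r\,dr,\qquad
(u\fd_t)'=\int_0^1\Big(t\,\cK[(z\nu)']p^r+t^2\,\cK[\nu]\,\cK[(zf^r)']p^r\Big)dr .
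$$
These operators commute with differentiation. By \eqref{E:nu}, \eqref{E:K1} and \eqref{E:K3},
$$
\epsilon^j\|\fd_t^{(j)}\|+\epsilon^j\|(u\fd_t)^{(j+1)}\|\le C\delta\ell,\qquad j=0,1,2 .
$$
We conclude with $u\fd_t'=(u\fd_t)'-\fd_t$ and $u\fd_t''=(u\fd_t)''-2\fd_t'$.
\end{proof}

Since $\pi_h=p_h*\Law(L_h^1)$ and $\PP(L^1_h\ne0)\le\Lambda h$, the lemma implies
\begin{equation}\label{E:pi}
\|\pi_h-\varphi_h\|+\epsilon_h\|\pi_h'-\varphi_h'\|\le C\delta_h\ell_h .
\end{equation}

\subsection{The small jumps}

Let $U^0$ solve \eqref{E:U} with $L^0$ in place of $L$.

\begin{lem}\label{L:small}
$\|\Law(U^0_h)-p_h-\fc_h\|\le C\big(\varsigma_h\delta_h\ell_h^2\,w+h^2w^2\big)$.
\end{lem}

\begin{proof}
\emph{Step 1: localization.} Let $\hat U$ solve the same equation as $U^0$, with coefficients $\hat\beta=\beta_t\circ\theta$ and $\hat\sigma=\sigma_t\circ\theta$. These are bounded, and $\frac12\le\hat\sigma\le\frac32$ if $c_1$ is small. The processes $\hat U$ and $U^0$ coincide unless $|\hat U|$ exceeds $4\rho$.

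The jumps of $\hat U$ are at most $3\rho/2$. To exceed $4\rho$, it must first exceed $\rho$, and then move by more than $3\rho/2$. By Doob's inequality and the strong Markov property, this has probability at most $Ch^2$. It thus suffices to prove the lemma for $\hat U$.

\emph{Step 2: reduction to a residual.} Put
$$
m=\hat\sigma^\alpha-1,\qquad \nu_t(u,z)=\hat\sigma(u)^{-1}\nu\big(z/\hat\sigma(u)\big)-\nu(z).
$$
The adjoint of the generator $\mathcal A_t$ of $\hat U$ is $\mathcal A_t^*=\cS+\cK[\nu]+\cB+\cR$, where
\begin{align*}
\cB G&=-(\hat\beta G)'+\cS(mG),\\
\cR G(u)&=\int\big(G(u-z)\nu_t(u-z,z)-G(u)\nu_t(u,z)\big)dz .
\end{align*}
If $a$ is constant, then $m=0$ and $\cR=0$.

Let $q_t=p_t+\fc_t$. Take $v_0\in\mathcal C_c^\infty$ with $|v_0|\le1$, and set $v(t,u)=\E[v_0(\hat U_h)\,|\,\hat U_t=u]$. The coefficients are smooth in $u$ with bounded derivatives, and the jumps are bounded. So $v\in\mathcal C_b^{1,2}$ and $\dot v+\mathcal A_tv=0$ (Kolmogorov's backward equation, see \cite[Part II, Chapter 2]{GS}). Consequently
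$$
\frac d{dt}\int v\,q_t=\int v\,(\partial_t-\mathcal A_t^*)q_t .
$$
As $t\to0$, $\int v\,q_t\to v(0,0)$, because $\|\fc_t\|\to0$. Since $|v|\le1$, we obtain
\begin{equation}\label{E:Duh}
\|\Law(\hat U_h)-q_h\|\le\int_0^h\|(\partial_t-\mathcal A_t^*)q_t\|\,dt .
\end{equation}
Using $\dot p_t=(\cS+\cK[\nu])p_t$, we write
\begin{equation}\label{E:res}
(\partial_t-\mathcal A_t^*)q_t=\big[(\partial_t-\cS)\fc_t-\cB\varphi_t\big]-\cB(\fd_t+\fc_t)-\cK[\nu]\fc_t-\cR q_t .
\end{equation}
We show that each of the four terms has norm at most
\begin{equation}\label{E:goal}
Ct^{-1}\big(\varsigma\delta\ell^2w+t^2w^2\big).
\end{equation}
Integration in \eqref{E:Duh} then proves the lemma. Recall that $t\le\varsigma\le\delta$.

\emph{Step 3: the last three terms.} Clearly $\|(\hat\beta G)'\|\le CN_t(G)$. Since $|m(0)|\le Ctw$, \eqref{E:K1} gives $\|m(0)\cS G\|\le CwN_t(G)$. The function $m_1=m-m(0)$ satisfies $|m_1|\le C(1\wedge|u|)$, $|m_1'|\le C$ and $|m_1''|\le Cw$. So \eqref{E:K2} gives
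$$
\|\cS(m_1G)\|\le Ct^{-1}\delta\ell\,(1+\epsilon w)N_t(G).
$$
As $\epsilon\delta\ell\le Ct$, we obtain $\|\cB G\|\le Ct^{-1}(\varsigma\ell+tw)N_t(G)$, whether $a$ is constant or not. By Lemma \ref{L:d} and \eqref{E:K3},
$$
\|\cB(\fd_t+\fc_t)\|\le Ct^{-1}(\varsigma\ell+tw)(\delta\ell+tw),\qquad
\|\cK[\nu]\fc_t\|\le Ct^{-1}\delta\ell(\varsigma+tw).
$$
Both are bounded by \eqref{E:goal}.

For $\cR$ we may assume $a$ non constant, so that $\varsigma=\delta$. By \eqref{E:nu}, $|\nu_t(u,z)|\le C|\hat\sigma(u)-1|\overline\nu(z)$ and $|\partial_u\nu_t(u,z)|\le C\overline\nu(z)$. The argument leading to \eqref{E:K3} gives
$$
\|\cR G\|\le Ct^{-1}\delta\ell\big(\|(\hat\sigma-1)G\|+\epsilon\|(\hat\sigma-1)G'\|+\epsilon\|G\|\big).
$$
Take $G=q_t=\varphi_t+\fd_t+\fc_t$. We have $|\hat\sigma-1|\le C(tw+1\wedge|u|)$ and $N_t(q_t)\le C$. With \eqref{E:int} and Lemma \ref{L:d}, this yields $\|\cR q_t\|\le Ct^{-1}\delta\ell(\delta\ell+tw)$, which is bounded by \eqref{E:goal}.

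\emph{Step 4: the first term.} Write $m=m(0)+\alpha a'(x)\theta+\tilde m$. Since $\dot\varphi_t$ solves $(\partial_t-\cS)\dot\varphi_t=0$,
$$
(\partial_t-\cS)(K_t\dot\varphi_t)=\dot K_t\dot\varphi_t=-b'(\xi_t)(u\varphi_t)'+m(0)\cS\varphi_t .
$$
Therefore
\begin{equation}\label{E:first}
(\partial_t-\cS)\fc_t-\cB\varphi_t=\big((\hat\beta-b'(\xi_t)u)\varphi_t\big)'-\cS(\tilde m\varphi_t)+\alpha a'(x)E_t,
\end{equation}
where
$$
E_t=\tfrac12(\partial_t-\cS)(\theta k_t)-\cS(\theta\varphi_t).
$$
By \eqref{E:coef}, the function $\hat\beta-b'(\xi_t)u$ vanishes at $0$ and its derivative is bounded by $Cw(1\wedge|u|)$. By \eqref{E:pt} and \eqref{E:int}, the first term of \eqref{E:first} has norm at most $Cw\delta\ell$.

The other two terms vanish if $a$ is constant. Otherwise, \eqref{E:coef} gives
$$
|\tilde m|\le Cw(t+1\wedge|u|)(1\wedge|u|),\qquad|\tilde m'|\le Cw(t+1\wedge|u|),\qquad|\tilde m''|\le Cw .
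$$
So $G=\tilde m\varphi_t$ satisfies $\|G\|+\|G'\|+\epsilon\|G''\|\le Cw\delta\ell$. By \eqref{E:K2}, $\|\cS(\tilde m\varphi_t)\|\le Ct^{-1}w\delta^2\ell^2$.

It remains to bound $E_t$, and here we use an exact cancellation. Write $c\,|\omega|^\alpha$ for the stable exponent. Fourier inversion and an integration by parts give
$$
\Pi_t(u):=\frac{u\varphi_t(u)}t=\frac{c\alpha}\pi\int_0^\infty\sin(u\omega)\,\omega^{\alpha-1}e^{-ct\omega^\alpha}d\omega .
$$
Hence $\dot\Pi_t=\cS\Pi_t$ pointwise, and the same equation holds for $\dot\Pi_t$. Since $uk_t=t^2\dot\Pi_t$,
$$
\tfrac12(\partial_t-\cS)(uk_t)=t\dot\Pi_t=\cS(u\varphi_t).
$$
We may thus replace $\theta$ by $\theta-u$ in the definition of $E_t$.

The function $\theta-u$ vanishes on $[-4\rho,4\rho]$. By \eqref{E:pt}, the functions $(\theta-u)\varphi_t$ and $(\theta-u)k_t$ have $\mathcal C_b^2$ norm at most $Ct$, and $|(\theta-u)\dot k_t|\le Ct$. So $|E_t|\le Ct$ everywhere. For $|u|>16\rho$, the original definition gives
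$$
|E_t(u)|\le C|u|^{-1-\alpha}\big(\|\theta k_t\|+\|\theta\varphi_t\|\big)\le C\delta\ell\,|u|^{-1-\alpha}.
$$
Thus $\|E_t\|\le C\delta\ell$. All three terms of \eqref{E:first} are bounded by \eqref{E:goal}.
\end{proof}

\subsection{The large jumps}

Assume $\Lambda>0$, since otherwise Lemma \ref{L:small} already proves Proposition \ref{P:U}. We show that the displacement caused by one large jump has almost the law of the jump itself.

\begin{lem}\label{L:large}
Let $\mu^1$ be the law of $U_h$, conditionally on $L^1$ having exactly one jump in $[0,h]$. Then
$$
\|\mu^1-f_1/\Lambda\|\le C\big((\delta_hw)^\gamma+\delta_h\ell_h\big).
$$
\end{lem}

\begin{proof}
Condition on the time $\tau$ of the jump. Its size $\mathcal Z$ has density $f_1/\Lambda$ and is independent of $L^0$. Let $Y_{\tau,t}(u)$ be the flow of the equation driven by $L^0$. It is $\mathcal C^1$ in $u$, and its derivative is the stochastic exponential of $\int\beta'_t(Y)\,dt+\int\sigma'_t(Y_-)\,dL^0$ \cite[Theorem V.39]{P}. This derivative is positive, because $\rho\|a'\|_\infty<1$. Thus $U_h=\Gamma(\mathcal Z)$, where
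$$
\Gamma(z)=Y_{\tau,h}\big(U^0_\tau+\sigma_\tau(U^0_\tau)z\big)
$$
is a $\mathcal C^1$ map with $\Gamma'>0$, independent of $\mathcal Z$. A change of variables gives
\begin{equation}\label{E:chg}
\Lambda\|\mu^1-f_1/\Lambda\|\le2\,\E\int\big(f_1(z)-f_1(\Gamma(z))\Gamma'(z)\big)_+dz .
\end{equation}

We next show that $\Gamma$ is close to the identity. Suppose that $dA=H\,dt+H'dL^0$, that $A$ starts from $0$, and that $|H|+|H'|\le C(1+|A_-|)$. Then
\begin{equation}\label{E:tail}
\PP\Big(\sup_{t\le h}|A_t|>\lambda\Big)\le Ch\lambda^{-\alpha},\qquad C'h\le\lambda\le1 .
\end{equation}
To see this, stop when $|A|$ exceeds $\lambda$. The drift contributes at most $\lambda/2$. A jump of $L^0$ larger than $\lambda$ occurs with probability at most $Ch\lambda^{-\alpha}$. By symmetry the smaller jumps contribute a martingale, whose variance is at most $Ch\lambda^{2-\alpha}$.

Apply \eqref{E:tail} to $U^0$, to $(Y_{\tau,t}(u)-u)/(1+|u|)$ and to $Y'_{\tau,t}(u)-1$, for fixed $u$. The flow after time $\tau$ is independent of $U^0_\tau$, and $|\sigma_\tau(U^0_\tau)-1|\le C(hw+|U^0_\tau|)$. So the variable
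$$
\varrho(z)=\frac{|\Gamma(z)-z|}{|z|}+|\Gamma'(z)-1|
$$
satisfies, uniformly in $|z|\ge\rho/2$,
$$
\PP(\varrho(z)>\lambda)\le Ch\lambda^{-\alpha},\qquad\lambda_0\le\lambda\le1,
$$
where $\lambda_0=C''\delta_hw$ and $C''\ge1$ is a large constant. We may assume $\lambda_0\le1$, as the lemma is trivial otherwise.

Define
$$
O(z,\lambda)=f_1(z)-(1-\lambda)_+\inf_{|y-z|\le\lambda|z|}f_1(y).
$$
This function is non negative and non decreasing in $\lambda$. It equals $f_1(z)$ for $\lambda\ge1$, and vanishes for $|z|<\rho/2$. The function $f_1$ is Lipschitz on $[-\eta,\eta]$ and equals $f$ on $|z|\ge\eta/4$. So \eqref{E:mod} gives $\int O(z,\lambda)\,dz\le C\lambda^\gamma$ for all $\lambda>0$.

The integrand in \eqref{E:chg} is at most $O(z,\varrho(z))$. With $\lambda_k=2^k\lambda_0$,
$$
\E\,O(z,\varrho(z))\le O(z,\lambda_0)+\sum_{k:\lambda_k\le1}\PP(\varrho(z)>\lambda_k)\,O(z,\lambda_{k+1}).
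$$
Hence \eqref{E:chg} is at most $C\lambda_0^\gamma+Ch\sum_{k:\lambda_k\le1}\lambda_k^{\gamma-\alpha}$. The last term is at most $C\delta_h^\gamma$ if $\gamma<\alpha$ (because $h\le\delta_h^\alpha$), at most $Ch$ if $\gamma>\alpha$, and at most $Ch\log(e/h)$ if $\gamma=\alpha$. In each case it is bounded by $C(\delta_h^\gamma+\delta_h\ell_h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:U}]
Decompose $\Law(U_h)$ and $\pi_h$ according to the number of jumps of $L^1$ in $[0,h]$. Two or more jumps have probability $O(h^2)$. Lemma \ref{L:large} applies to $U_h$, and also to $L_h$ (take $\beta=0$ and $\sigma=1$). Therefore
$$
\big\|\Law(U_h)-\pi_h-e^{-\Lambda h}\big(\Law(U^0_h)-p_h\big)\big\|\le Ch\big((\delta_hw)^\gamma+\delta_h\ell_h\big).
$$
We conclude with Lemma \ref{L:small} and the bound $(1-e^{-\Lambda h})\|\fc_h\|\le Ch(\varsigma_h+hw)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:loc}}

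Set $\zeta_n(x,\cdot)=0$ if $s_nw(x)>c_1$. Otherwise $hw\le c_1$, and we work in the coordinate $u=(y-\xi_h)/a(x)$. In this coordinate $P_h(x,\cdot)$ is $P=\Law(U_h)$, and $Q_h(x,\cdot)$ is the law $Q$ with density $\pi_h(u+\Delta)$, where
$$
\Delta=\iota\,\frac{\xi_h-x-hb(x)}{a(x)},\qquad\frac{|\Delta|}{\epsilon_h}\le Cs_nw .
$$
Define
$$
S(u)=\frac{\fc_h(u)}{\varphi_h(u)}+1-\frac{\varphi_h(u+\Delta)}{\varphi_h(u)} .
$$
By \eqref{E:cb} and the boundedness of $\psi_0$, we have $|S|\le Cs_nw$. By \eqref{E:pi}, translating $\pi_h-\varphi_h$ by $\Delta$ changes it by at most $Cs_nw\,\delta_h\ell_h$ in $L^1$. With Proposition \ref{P:U}, this gives
$$
\|Q-P+S\varphi_h\|\le Ce_n(x).
$$
The same proposition, with \eqref{E:cb} and \eqref{E:pi}, gives
\begin{equation}\label{E:Pphi}
\|P-\varphi_h\|\le C\big(\delta_h\ell_h+hw+e_n(x)\big).
\end{equation}
So $\|S(P-\varphi_h)\|\le Ce_n(x)$, and therefore $\|Q-(1-S)P\|\le Ce_n(x)$. Since $P$ and $Q$ both have mass $1$, it follows that $|\int S\,dP|\le Ce_n(x)$. Now take
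$$
\zeta_n=-S+\int S\,dP .
$$
Properties (i) and (ii) hold, provided $c_1$ is small enough to ensure $|\zeta_n|\le\frac12$.

For (iii), \eqref{E:c} gives
$$
S(\epsilon_hy)=\frac{K_h}{\alpha h}\,\psi_1(y)+\frac{a'(x)}2\,\theta(\epsilon_hy)\big(\psi_1(y)-\alpha\big)+1-\frac{\varphi(y+\Delta/\epsilon_h)}{\varphi(y)} .
$$
Locally uniformly in $x$,
$$
\frac{K_h}{\alpha h^2}\to\frac12\Big(b'+\frac{a'b}a\Big)(x)=\frac{(ab)'}{2a}(x),\qquad\frac\Delta{h^2}\to\iota\,\frac{bb'}{2a}(x).
$$
Comparing with \eqref{E:Sigma}, we see that $S(\epsilon_hy)/s_n\to\Sigma(x,y)$ locally uniformly in $(x,y)$. These functions are bounded by $Cw(x)$. Finally, $\|P-\varphi_h\|\to0$ by \eqref{E:Pphi}, and $\int S\,dP=o(s_n)$, both locally uniformly in $x$. This proves (iii). \qed

\end{document}
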